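\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\ker}{\operatorname{Ker}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{$\qed$\par\bigskip}
\newenvironment{proofof}[1]{\par\noindent{\bf Proof of #1.}}{$\qed$\par\bigskip}

\begin{document}

\title{Every finite solvable group is a retract of the multiplicative group
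of a finite simple left brace\thanks{{\em 2020 MSC:} Primary 16T25, 20D10;
Secondary 20E18, 20J06.
\newline {\em Keywords:} Yang--Baxter equation, set-theoretic solution,
simple brace, involutive Yang--Baxter group, profinite group.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multiplicative group of a finite left brace, or equivalently the
permutation group of a finite involutive non-degenerate set-theoretic solution
of the Yang--Baxter equation, is solvable. The converse is known to be false.
We prove that it becomes true after adding a nilpotent normal subgroup: for
every finite solvable group $Q$ there is a finite nilpotent group $N$ such that
some semidirect product $N\rtimes Q$ is the multiplicative group of a left
brace. This allows us to determine the multiplicative groups of the non-trivial
finite simple left braces modulo their Fitting subgroups. They are exactly the
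solvable groups whose order has at least two prime divisors, and each of them
occurs for simple braces of every order with the same prime divisors and large
enough exponents. We also answer a question of Rump, by constructing a finite
solvable group that is not the multiplicative group of a left brace although
all its Sylow subgroups are.
\end{abstract}

\section{Introduction}

Drinfeld \cite{drinfeld} proposed the study of set-theoretic solutions of the
Yang--Baxter equation. The finite involutive non-degenerate ones, simply called
{\em solutions} below, are governed by the left braces of Rump \cite{Rump}. A
{\em left brace} is an abelian group $(B,+)$ with a second group operation such
that $a(b+c)+a=ab+ac$ for all $a,b,c\in B$. The permutation group
$\mathcal{G}(X,r)$ of a solution $(X,r)$ is a left brace, every finite left
brace is of this form \cite{CJO2}, and the solutions with a given permutation
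brace can be listed explicitly \cite{BCJ}. Two problems have guided much of the
work on finite left braces: to find their multiplicative groups, and to
describe the simple ones.

The multiplicative groups of finite left braces are called {\em involutive
Yang--Baxter groups}, or {\em IYB groups}. Etingof, Schedler and Soloviev
\cite[Theorem~2.15]{ESS} proved that they are solvable. Ced\'o, Jespers and del
R\'{\i}o \cite{CJR} asked whether the converse holds, and showed that every
finite solvable group is a subgroup of an IYB group. Bachiller \cite{B2} found
a $p$-group that is not IYB. The known positive results need strong hypotheses.
They cover certain semidirect products \cite{CJR,Eisele}, the solvable groups
with abelian Sylow subgroups (\cite{BDG2} and \cite[Theorem~2.1]{CJO}), and the
groups of odd order with Sylow subgroups of class at most two \cite{CO2}.

Non-trivial finite simple left braces were discovered by Bachiller \cite{B3},
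and further families appear in \cite{BCJO,BCJO2,CJO3}; see
\cite{Byott,Damele1,Damele2} for skew braces. Ced\'o, Jespers and Okni\'nski
\cite{CJO} proved that, for distinct primes $p_1,\dots,p_n$ with $n>1$, there
are simple left braces of order $p_1^{m_1}\cdots p_n^{m_n}$ whenever the
exponents are large enough. Their examples have metabelian multiplicative
groups. Examples of arbitrary derived length are given in \cite{BCJO2}.

Our first result is a converse of the theorem of Etingof, Schedler and Soloviev
that holds for all solvable groups.

\begin{theorem}\label{MainA}
A finite group $Q$ is solvable if and only if it acts on a finite nilpotent
group $N$ in such a way that $N\rtimes Q$ is an IYB group.
\end{theorem}

By Bachiller's example, $N$ cannot be omitted. The second result determines the
multiplicative groups $G$ of the finite simple left braces modulo the Fitting
subgroup $F(G)$. It shows that the abundance of orders found in \cite{CJO}
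persists when $G/F(G)$ is prescribed.

\begin{theorem}\label{MainB}
A finite group $Q$ is isomorphic to $G/F(G)$, for the multiplicative group $G$
of some non-trivial finite simple left brace, if and only if $Q$ is solvable
and $|Q|$ has at least two prime divisors. In this case, if $p_1,\dots,p_n$ are
the prime divisors of $|Q|$, the following hold.
\begin{itemize}
\item[(i)] There are integers $l_1,\dots,l_n$ such that, whenever $m_i\geq l_i$
for all $i$, some simple left brace of order $p_1^{m_1}\cdots p_n^{m_n}$ has
multiplicative group $G=F(G)\rtimes Q$.
\item[(ii)] There is a simple solution $(X,r)$ such that $\mathcal{G}(X,r)$ is
a simple left brace with multiplicative group $G=F(G)\rtimes Q$.
\end{itemize}
\end{theorem}

The statement in the title follows by applying this to $Q\times\Z/(6)$.

The theorem on abelian Sylow subgroups suggests that, for solvable groups, the
IYB property might depend only on the Sylow subgroups. Rump asked whether a
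group with IYB Sylow subgroups can fail to be IYB
\cite[Problem~35]{Vendramin}. We show that it can, even if it is solvable.

\begin{theorem}\label{MainC}
There is a finite solvable group that is not an IYB group and all of whose
Sylow subgroups are IYB groups.
\end{theorem}

These results do not classify the finite simple left braces, and we give no
bound for the order of $N$ or for the $l_i$. They show that any such
classification has to accommodate every finite solvable group.

The proof of \cite[Theorem~2.1]{CJO} climbs through a series of split
extensions. The obstacle in general is the presence of non-split ones. We
remove it by covering the additive group by a free module, as far as the
subgroup $Q$ allows, and repeating this. The limit is a profinite group that
behaves like a free group relative to $Q$. The model for this is the theorem of
Foissy \cite{Foissy} and Chapoton \cite{Chapoton} that free pre-Lie algebras of
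characteristic zero are free Lie algebras.

Section~\ref{local} reduces the construction of left braces to one prime at a
time. Section~\ref{main} contains the main construction and the proof of
Theorem~\ref{MainA}. In Section~\ref{simple} we combine it with asymmetric
products, used as in \cite{BCJO2,CJO}, to prove Theorem~\ref{MainB}. A graded
version of the main construction gives Theorem~\ref{MainC} in
Section~\ref{sylow}. Section~\ref{further} has applications to structure
groups, groups of central type and Hopf--Galois extensions.

\section{Finite left braces, one prime at a time}\label{local}

We recall some standard facts, see \cite{BCJO,CJO2}. In a left brace $B$ the
two neutral elements coincide, and $\lambda_a(b)=ab-a$ defines an action of
$(B,\cdot)$ on $(B,+)$. The brace is {\em trivial} if this action is trivial. A
{\em left ideal} is a $\lambda$-invariant additive subgroup. It is also a
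multiplicative subgroup, and it is an {\em ideal} if it is normal in
$(B,\cdot)$. A nonzero left brace is {\em simple} if it has no ideals other
than $0$ and $B$. For an ideal $I$ one has \cite[Lemma~2.5]{BCJO}
\begin{equation}\label{ideal}
\lambda_a(b)-b\in I\qquad\text{for all } a\in I,\ b\in B.
\end{equation}
If $B$ is finite, the Sylow $p$-subgroup $B_p$ and the Hall $p'$-subgroup
$B_{p'}$ of $(B,+)$ are left ideals. Hence they are a Sylow and a Hall subgroup
of $(B,\cdot)$.

A {\em cocycle} from a group $G$ to a $G$-module $V$ is a map $\pi$ with
$\pi(gh)=\pi(g)+g\pi(h)$. It defines the {\em affine action}
$g\bullet v=\pi(g)+gv$ of $G$ on $V$, and $\pi$ is the orbit map of $0$. In
particular, $\pi$ is injective if $\pi^{-1}(0)=\{1\}$. If $\pi$ is bijective,
then transporting the addition of $V$ to $G$ makes $G$ a left brace, whose
lambda map is the given action on $V$. All left braces arise in this way.

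Let $p$ be a prime. A {\em $p$-structure} on a finite group $G$ is a surjective
cocycle $\pi\colon G\to V$ such that $|V|$ is the order of a Sylow $p$-subgroup
of $G$. The affine action is then transitive, and its stabilizers have order
prime to $p$. Thus
\begin{equation}\label{nofix}
\text{no element of order $p$ has a fixed point in the affine action.}
\end{equation}

The following constructions are familiar for braces; compare
\cite{BDG2,CJR,Eisele,Rump2}.

\begin{lemma}\label{basic}
A finite group with a $p$-structure $\pi_p\colon G\to V_p$ for each prime $p$
dividing $|G|$ is the multiplicative group of a left brace with additive group
$\bigoplus_pV_p$. Moreover, if $\pi\colon G\to V$ is a $p$-structure, then so
are the following maps.
\begin{itemize}
\item[(a)] The composition of $\pi$ with an epimorphism $G'\to G$ whose kernel
is a finite $p'$-group.
\item[(b)] The map $A\rtimes G\to A\oplus V$, $(a,g)\mapsto(a,\pi(g))$, where
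$A$ is a $G$-module of $p$-power order.
\item[(c)] The map $G'\to M$, $(x,g)\mapsto x$, where $f\colon M\to V$ is an
epimorphism of $G$-modules of $p$-power order and
$$G'=\{(x,g)\in M\rtimes G\mid f(x)=\pi(g)\}.$$
Here $G'$ acts on $M$ through the projection $G'\to G$, which is onto and has
kernel $\ker(f)$.
\end{itemize}
\end{lemma}

\begin{proof}
The cocycle $(\pi_p)_p\colon G\to\bigoplus_pV_p$ vanishes exactly on
$\bigcap_p\pi_p^{-1}(0)=\{1\}$. So it is injective, and it is bijective by
comparing orders. Parts (a) and (b) are immediate. In (c), $G'$ is a subgroup
because $\pi$ is a cocycle. Both projections are onto because $f$ and $\pi$
are. Finally, the $p$-part of $|G'|=|\ker(f)||G|$ is $|M|$.
\end{proof}

\section{The main construction}\label{main}

In this section we prove the following lifting theorem and deduce
Theorem~\ref{MainA} from it.

\begin{theorem}\label{lifting}
Let $G$ be a finite group with a $p$-structure and let $Q$ be a subgroup of
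$G$. Let $\alpha\colon E\to G$ be an epimorphism of finite groups whose kernel
$A$ is an elementary abelian $p$-group, and let $s\colon Q\to E$ be a
homomorphism with $\alpha s=\id_Q$. Then there exist a finite group
$G'\supseteq Q$ with a $p$-structure and a homomorphism $\psi\colon G'\to E$
extending $s$, such that $\alpha\psi$ is onto and its kernel is a $p$-group.
\end{theorem}

We define finite groups $G_m\supseteq Q$ with $p$-structures
$\pi_m\colon G_m\to V_m$, starting with $G_0=G$ and the given $p$-structure.
Suppose that $G_m$ has been defined. For a coset $x\in G_m/Q$, let $I_{m,x}$ be
the set of elements of $\Z G_m$ that are supported on $x$ and have coefficient
sum zero. Let $R_m$ be the free $\Z G_m$-module on the set $V_m$, and put
$$I_m=\bigoplus_{x\in G_m/Q}I_{m,x},\qquad L_m=I_m\oplus R_m.$$
Then $I_m$ is a left ideal of $\Z G_m$ contained in the augmentation ideal. On
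the augmentation ideal the additive extension of $\pi_m$ is $G_m$-linear.
Together with the natural map $R_m\to V_m$, it gives an epimorphism
$L_m\to V_m$. Choose a power $e_m>m+1$ of $p$ with $e_mV_m=0$, and set
$$V_{m+1}=L_m/e_mL_m.$$
Let $G_{m+1}$ and $\pi_{m+1}$ be obtained from $V_{m+1}\to V_m$ by
Lemma~\ref{basic}(c). The map $q\mapsto(q-1,q)$, with $q-1$ viewed in $I_m$, is
a homomorphism $Q\to G_{m+1}$ that lifts the inclusion of $Q$ in $G_m$. We use
it to regard $Q$ as a subgroup of $G_{m+1}$. Thus
\begin{equation}\label{piQ}
\pi_{m+1}(q)=q-1\qquad\text{for all }q\in Q.
\end{equation}

Let $\Gamma=\varprojlim G_m$. This profinite group contains $Q$. The kernel
$\Delta$ of the projection $\rho\colon\Gamma\to G$ is an open normal pro-$p$
subgroup, which meets every conjugate of $Q$ trivially. The image in $G_m$ of
$g\in\Gamma$ is denoted by $g_m$.

\begin{lemma}\label{torsion}
Every $g\in\Gamma$ of order $p$ fixes exactly one point of $\Gamma/Q$. In
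particular, $\Delta$ is torsion-free.
\end{lemma}

\begin{proof}
Let $m$ be so large that $g_m$ has order $p$. Suppose that $g_m$ has no fixed
point in $G_m/Q$. Then $\langle g_m\rangle$ freely permutes the summands
$I_{m,x}$, as well as a $\Z$-basis of $R_m$. Hence $V_{m+1}$ is an induced
module for the group $\langle g_{m+1}\rangle$ of order $p$, and the restriction
of $\pi_{m+1}$ to this group is a coboundary. This contradicts (\ref{nofix}).
So the fixed sets of the $g_m$ form an inverse system of nonempty finite sets,
and $g$ fixes a point of $\Gamma/Q=\varprojlim G_m/Q$.

Suppose that $g$ fixes $\gamma Q$, say $g\gamma=\gamma q$ with $q\in Q$. Apply
$\pi_{m+1}$ to this equality in $G_{m+1}$. By (\ref{piQ}),
$$\pi_{m+1}(g_{m+1})\equiv\gamma_m(q-1)=(g_m-1)\gamma_m
\pmod{(g_m-1)V_{m+1}}.$$
Assume that $g$ also fixes $\delta Q\neq\gamma Q$, and take $m$ so large that
in addition $\delta_mQ\neq\gamma_mQ$. Compare the congruences for $\gamma$ and
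$\delta$, and project to $I_m/pI_m\subseteq\F_pG_m$. We obtain $w\in I_m/pI_m$
such that
$$(g_m-1)(\gamma_m-\delta_m-w)=0\quad\text{in }\F_pG_m.$$
The coset $\gamma_mQ$ is a union of $\langle g_m\rangle$-orbits of length $p$,
and the coefficients of $\gamma_m-\delta_m-w$ are constant on each orbit. So
their sum over $\gamma_mQ$ is $0$. But by the definition of $I_m$ this sum is
$1$, a contradiction.

Finally, an element of order $p$ lies in a conjugate of $Q$, so it is not in
$\Delta$.
\end{proof}

We use continuous cohomology with coefficients in discrete modules, and the
fact that it commutes with limits \cite[I.2.2]{SerreGC}. Tensor products are
over $\F_p$, with the diagonal action. For a profinite space $X$, let $\Fun(X)$
be the space of locally constant functions $X\to\F_p$. Put
$$D=\Fun(\Gamma/Q)/\F_p,$$
the quotient by the constant functions.

Let $\Lambda$ be a closed subgroup of $\Gamma$. We call a discrete
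$\F_p\Lambda$-module $M$ {\em good} if $H^i(C,M\otimes Y)=0$ for all $i\geq1$,
all finite subgroups $C$ of $\Lambda$ and all $\F_pC$-modules $Y$.

\begin{lemma}\label{good}
The $\Gamma$-module $D$ is good.
\end{lemma}

\begin{proof}
Restriction to a Sylow $p$-subgroup is injective in cohomology, so we may
assume that $C$ is a non-trivial $p$-group. The unique fixed point
$x_0\in\Gamma/Q$ of a central element of order $p$ of $C$ is fixed by $C$. By
Lemma~\ref{torsion} again, $C$ acts freely on the complement of $x_0$.

As a $C$-module, $D$ is isomorphic to the space of locally constant functions
vanishing at $x_0$. This is the directed union of the modules $\Fun(X)$, where
$X$ runs over the $C$-invariant clopen sets that do not contain $x_0$. The free
action of $C$ on such an $X$ has a clopen fundamental domain. Therefore
$\Fun(X)$ and $\Fun(X)\otimes Y$ are free $\F_pC$-modules, and the lemma
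follows.
\end{proof}

The next lemma is the central step. The idea of detecting cohomology on finite
subgroups goes back to Serre and Quillen. Here the detection comes from the
additive structure.

\begin{lemma}\label{vanishing}
If $\Lambda$ is a closed subgroup of $\Gamma$ and $M$ is a good
$\F_p\Lambda$-module, then $H^i(\Lambda,M)=0$ for all $i\geq2$.
\end{lemma}

\begin{proof}
The affine actions of the $G_m$ are compatible, and they define a transitive
action of $\Gamma$ on $V=\varprojlim V_m$. The stabilizer of $0$ in $G_{m+1}$
projects isomorphically onto that in $G_m$. So the stabilizer $H$ of $0$ in
$\Gamma$ is a finite $p'$-group. By averaging over $H$, the module
$\mathcal{F}=\Fun(V)=\Fun(\Gamma/H)$ is a direct summand of $\Fun(\Gamma)$. The
$\Lambda$-module $M\otimes\Fun(\Gamma)$ is coinduced from the trivial subgroup.
Hence $M\otimes\mathcal{F}$ has no cohomology in positive degrees, and it is
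enough to prove that
\begin{equation}\label{goal}
H^i(\Lambda,M\otimes(\mathcal{F}/\F_p))=0\qquad\text{for all }i\geq1.
\end{equation}

We filter $\mathcal{F}$ by polynomial degree. Let $J_m$ be the augmentation
ideal of the group algebra $\F_p[V_m]$ of the additive group $V_m$. It is
nilpotent. View $\Fun(V_m)$ as the dual of $\F_p[V_m]$, let $\mathcal{F}_m^n$
be the annihilator of $J_m^{n+1}$, and put
$\mathcal{F}^n=\varinjlim_m\mathcal{F}^n_m$. Then $\mathcal{F}^0=\F_p$ and
$\bigcup_n\mathcal{F}^n=\mathcal{F}$.

In the affine action, an element of $G_m$ acts on $\F_p[V_m]$ by the algebra
automorphism induced by its linear part, followed by multiplication by an
element of $1+J_m$. So the filtration is invariant, and $G_m$ acts on
$J_m^n/J_m^{n+1}$ through its linear action on $V_m$.

Fix $n\geq1$ and let $m\geq n$. The algebra $\F_p[V_{m+1}]$ has the form
$\F_p[t_1,\dots,t_r]/(t_1^{e_m},\dots,t_r^{e_m})$ with $e_m>n$. Thus the
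natural map
$$\Sym^n(L_m/pL_m)\longrightarrow J_{m+1}^n/J_{m+1}^{n+1}$$
is an isomorphism. Let $\Lambda_m$ be the image of $\Lambda$ in $G_m$, and let
$M_m$ be the submodule of $M$ fixed by $\ker(\Lambda\to\Lambda_m)$. We get
$$Y:=M\otimes(\mathcal{F}^n/\mathcal{F}^{n-1})=\varinjlim_m Y_m,\qquad
Y_m=M_m\otimes\Sym^n(L_m/pL_m)^*,$$
and $H^i(\Lambda,Y)=\varinjlim_m H^i(\Lambda_m,Y_m)$.

Now $L_m/pL_m$ is a direct sum of subspaces that $G_m$ permutes with
stabilizers of order at most $|Q|$. Therefore $Y_m$ is a direct sum of
subspaces indexed by the multisets of $n$ of these, and $\Lambda_m$ permutes
them with stabilizers of order at most $n|Q|$. By Shapiro's lemma, a nonzero
class in $H^i(\Lambda_m,Y_m)$ has nonzero restriction to some subgroup of order
at most $n|Q|$. Note that this bound does not depend on $m$.

Suppose that $0\neq\xi\in H^i(\Lambda,Y)$ with $i\geq1$. Represent $\xi$, for
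large $m$, by compatible nonzero classes $\xi_m\in H^i(\Lambda_m,Y_m)$. There
are only finitely many groups of order at most $n|Q|$. Hence there is a finite
group $C$ such that the finite set
$$\Phi_m=\{\phi\in\operatorname{Hom}(C,\Lambda_m)\mid\phi^*(\xi_m)\neq0\}$$
is nonempty for infinitely many $m$. Composition with
$\Lambda_{m+1}\to\Lambda_m$ maps $\Phi_{m+1}$ into $\Phi_m$. An element of
$\varprojlim\Phi_m\neq\emptyset$ is a homomorphism $\phi\colon C\to\Lambda$
with $\phi^*(\xi)\neq0$ in $H^i(C,Y)=\varinjlim H^i(C,Y_m)$. But $M$ is good,
so $\xi$ vanishes on the finite subgroup $\phi(C)$, a contradiction.

Thus $M\otimes(\mathcal{F}^n/\mathcal{F}^{n-1})$ has no cohomology in positive
degrees, for every $n\geq1$. By induction the same holds for
$M\otimes(\mathcal{F}^n/\F_p)$, and (\ref{goal}) follows by passing to the
limit.
\end{proof}

\begin{lemma}\label{H1}
For every finite $\F_pG$-module $A$, we have $H^1(\Gamma,D\otimes A)=0$.
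\end{lemma}

\begin{proof}
Since $\Delta$ is torsion-free, $\F_p$ is a good $\Delta$-module. The group
$\Delta$ acts freely on $\Gamma/Q$ with finitely many orbits, so
$\Fun(\Gamma/Q)$ is a coinduced $\Delta$-module. By Lemma~\ref{vanishing},
$$H^i(\Delta,D)\cong H^{i+1}(\Delta,\F_p)=0\qquad\text{for all }i\geq1.$$
Put $M=D\otimes A$. As $\Delta$ acts trivially on $A$, also $H^i(\Delta,M)=0$
for $i\geq1$.

Let $P$ be a Sylow $p$-subgroup of $G$ and let $\Lambda=\rho^{-1}(P)$. By the
above, inflation gives $H^i(P,M^\Delta)\cong H^i(\Lambda,M)$ for all $i$. The
module $M$ is good by Lemma~\ref{good}, so Lemma~\ref{vanishing} yields
$H^2(P,M^\Delta)=0$. For a finite $p$-group $P$, an $\F_pP$-module with one
vanishing Tate cohomology group is free \cite[Chapter~IX, \S4]{SerreLF}. Hence
$H^1(\Lambda,M)\cong H^1(P,M^\Delta)=0$. Since the index of $\Lambda$ is prime
to $p$, we conclude that $H^1(\Gamma,M)=0$.
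\end{proof}

\begin{proofof}{Theorem~\ref{lifting}}
Conjugation in $E$ makes $A$ an $\F_pG$-module. Let $\Sigma$ be the set of
continuous maps $\tau\colon\Gamma\to E$ such that
$$\alpha\tau=\rho,\qquad\tau(xq)=\tau(x)s(q)\quad\text{for all }x\in\Gamma,\
q\in Q.$$
Choosing preimages in $E$ of representatives of $G/Q$, we see that $\Sigma$ is
nonempty. The group $\Fun(\Gamma/Q)\otimes A$ of continuous maps
$\Gamma/Q\to A$ acts simply transitively on $\Sigma$ by left multiplication.
Hence $D\otimes A$ acts simply transitively on the set $\overline\Sigma$ of
orbits of the constant maps.

The group $\Gamma$ acts on $\overline\Sigma$ by the rule
$(g\tau)(x)=\tilde g\,\tau(g^{-1}x)$, where $\tilde g\in E$ is any preimage of
$\rho(g)$. This action has open stabilizers and is compatible with the action
of $\Gamma$ on $D\otimes A$. So $\overline\Sigma$ is a principal homogeneous
space for $D\otimes A$. By Lemma~\ref{H1}, it has a $\Gamma$-fixed point.

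Represent this point by $\tau\in\Sigma$ with $\tau(1)=1$. For each $g\in\Gamma$
there is then $e\in E$ with $\tau(gx)=e\tau(x)$ for all $x$. Taking $x=1$ gives
$e=\tau(g)$. Thus $\tau$ is a continuous homomorphism, and it extends $s$. It
factors through a homomorphism $\psi\colon G_m\to E$ for some $m$, and
$G'=G_m$ has the required properties.
\end{proofof}

\begin{theorem}\label{localmain}
Let $Q$ be a finite solvable group and let $p$ be a prime. Then $Q$ acts on a
finite $p$-group $N_p$ in such a way that $N_p\rtimes Q$ has a $p$-structure.
\end{theorem}

\begin{proof}
We use induction on $|Q|$, the case $Q=1$ being clear. Let $A$ be a minimal
normal subgroup of $Q$ and put $\overline Q=Q/A$. By induction, a group
$\overline G=\overline N\rtimes\overline Q$ has a $p$-structure, where
$\overline N$ is a $p$-group. If $A$ is a $p'$-group, apply
Lemma~\ref{basic}(a) to $\overline N\rtimes Q\to\overline G$.

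Otherwise $A$ is an elementary abelian $p$-group. By the Kaloujnine--Krasner
theorem, $Q$ embeds in the wreath product $A^{\overline Q}\rtimes\overline Q$,
compatibly with the projections onto $\overline Q$. Put
$$G=A^{\overline Q}\rtimes\overline G
=(A^{\overline Q}\times\overline N)\rtimes\overline Q.$$
This group contains $Q$, and it has a $p$-structure by Lemma~\ref{basic}(b).
The projection $\nu\colon G\to\overline Q$ extends $Q\to\overline Q$, and its
kernel is a $p$-group. Let
$$E=\{(g,q)\in G\times Q\mid\nu(g)=qA\},\qquad\alpha(g,q)=g,\qquad
s(q)=(q,q).$$
Then $\ker(\alpha)\cong A$. Take $G'$ and $\psi$ as in Theorem~\ref{lifting}.
The second component of $\psi$ is a homomorphism $G'\to Q$ that is the identity
on $Q$. Its kernel $N_p$ is contained in the $p$-group $\ker(\nu\alpha\psi)$.
Hence $G'=N_p\rtimes Q$ is as required.
\end{proof}

\begin{proofof}{Theorem~\ref{MainA}}
Quotients of IYB groups are solvable by \cite[Theorem~2.15]{ESS}. Conversely,
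let $Q$ be solvable. Let $N$ be the direct product of the groups $N_p$ of
Theorem~\ref{localmain}, over the primes $p$ dividing $|Q|$. The kernel of
$N\rtimes Q\to N_p\rtimes Q$ is a $p'$-group. So $N\rtimes Q$ has a
$p$-structure for every $p$ dividing its order, and Lemma~\ref{basic} applies.
\end{proofof}

\section{Simple left braces with a prescribed Fitting quotient}\label{simple}

We first recall the asymmetric product of Catino, Colazzo and Stefanelli
\cite{CCS}, in the case where the first factor is a trivial brace. Let $S$ be a
left brace and let $T$ be an $(S,\cdot)$-module. Let $b\colon T\times T\to S$
be symmetric and biadditive, with $b(st,st')=\lambda_s(b(t,t'))$. Then
$T\times S$ is a left brace $T\rtimes_\circ S$ under the operations
$$(t,s)+(t',s')=(t+t',\,s+s'+b(t,t')),\qquad(t,s)(t',s')=(t+st',\,ss').$$
Its lambda map is
$\lambda_{(t,s)}(t',s')=(st',\,\lambda_s(s')-b(st',t))$. In particular,
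\begin{equation}\label{formula}
(t,s)-\lambda_{(t',0)}(t,s)=(0,b(t,t')).
\end{equation}

Fix a finite solvable group $Q$ whose order has at least two prime divisors,
and let $p$ range over these divisors. Consider a finite left brace $S$ whose
order has the same prime divisors and whose multiplicative group is
$N\rtimes Q$ with $N$ nilpotent. Write $N=N_p\times N_{p'}$ and
$G^{(p)}=(N\rtimes Q)/N_{p'}\cong N_p\rtimes Q$. We call $S$ {\em adapted} if,
for each $p$,
\begin{itemize}
\item[(A1)] $N_{p'}$ acts trivially on $S_p$, so that $S_p$ is a
$G^{(p)}$-module;
\item[(A2)] some element of $Q$ of prime order different from $p$ has at least
four conjugates in $G^{(p)}$.
\end{itemize}
Adapted braces exist. Indeed, the brace constructed in the proof of
Theorem~\ref{MainA} satisfies (A1). By Lemma~\ref{basic}(b), we may replace
each $N_p$ in that proof by $(\F_pQ)^2\times N_p$. Then every non-trivial
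element of $Q$ has at least $p^2$ conjugates in $G^{(p)}$. Note also that the
direct product of an adapted brace and a trivial brace of $p$-power order is
adapted.

A {\em $p$-form} for an adapted brace $S$ is a $G^{(p)}$-module $T_p$ of
$p$-power order, together with a symmetric biadditive $G^{(p)}$-equivariant map
$b_p\colon T_p\times T_p\to S_p$, such that
\begin{itemize}
\item[(F1)] $b_p(t,T_p)=0$ implies $t=0$;
\item[(F2)] $T_p=\sum_{g\in G^{(p)}}(g-1)T_p$.
\end{itemize}
We say that the $p$-form is {\em ample} if in addition
\begin{itemize}
\item[(F3)] $b_p((g-1)T_p,T_p)$ generates $(S_p,+)$ for every $g\neq1$ in
$G^{(p)}$.
\end{itemize}
An orthogonal direct sum of $p$-forms is a $p$-form, and it is ample if one of
the summands is.

\begin{proposition}\label{criterion}
Let $S$ be adapted, and let $(T_p,b_p)$ be an ample $p$-form for each $p$. Put
$T=\bigoplus_pT_p$ and $b=\bigoplus_pb_p$. Then $B=T\rtimes_\circ S$ is a
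simple left brace. The Fitting subgroup of $(B,\cdot)$ is $T\rtimes N$, and $Q$
is a complement to it.
\end{proposition}

\begin{proof}
Let $I$ be a nonzero ideal of $B$. Let $T'$ be its projection to $T$, and let
$J=\{s\in S\mid(0,s)\in I\}$. Both are additive subgroups. By (\ref{formula})
we have $b(T',T)\subseteq J$, so (F1) shows that $J\neq0$. By (\ref{ideal}) we
have $(s-1)T\subseteq T'$ for all $s\in J$. Therefore (F3) gives
\begin{equation}\label{spread}
J\not\subseteq N_{p'}\quad\Longrightarrow\quad S_p\subseteq J.
\end{equation}
The subgroups $N_{p'}$ have trivial intersection, so $S_p\subseteq J$ for some
$p$. As $p$ divides $|Q|$, the Sylow subgroup $S_p$ of $N\rtimes Q$ is not
contained in $N$. Hence (\ref{spread}) applies to every prime, and $J=S$. Now
(F2) gives $T'=T$, so that $I=B$.

The normal subgroup $T\rtimes N=\prod_p(T_p\rtimes N_p)$ is nilpotent and has
complement $Q$. If the Fitting subgroup were larger, it would contain some
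$g\in Q$ of prime order $q$. This element would centralize $T_p$ for $p\neq q$.
Since $S_p\neq0$, this contradicts (F3).
\end{proof}

\begin{lemma}\label{forms}
Let $S^0$ be adapted. For each $p$, let $Z_p$ be the trivial brace on a cyclic
group of order $p^{k_p}$. If all the $k_p$ are large enough, then
$S=S^0\times\prod_pZ_p$ has, for each $p$, an ample $p$-form that is cyclic as
a module.
\end{lemma}

\begin{proof}
Fix $p$. Write $k=k_p$, $Z_p=\langle z\rangle$ and $G^{(p)}=K\times Z_p$, where
$K$ is the corresponding group for $S^0$. Let $c\in Q$ have prime order
$q\neq p$ and at least four conjugates in $K$. The set $S_p^0\cup\{z\}$
generates $(S_p,+)$. List the elements of $K\times(S^0_p\cup\{z\})$ as
$(h_1,s_1),\dots,(h_d,s_d)$. The number $d$ does not depend on $k$, and we
assume that $p^{k-1}>2d$.

Define $f\colon G^{(p)}\to S_p$ by $f(h_iz^i)=s_i$ for $1\leq i\leq d$, and
$f=0$ elsewhere. The formula
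$$b_p(x,y)=\lambda_x(f(x^{-1}y))+\lambda_y(f(y^{-1}x))\qquad
(x,y\in G^{(p)})$$
extends to a symmetric biadditive equivariant map on $\Z G^{(p)}$. Restrict it
to the left ideal $\Z G^{(p)}(c-1)$, and let $T_p$ be the quotient of this left
ideal by the radical of the restriction. Then $T_p$ is a cyclic module
annihilated by $|S_p|$, so it is a finite $p$-group. It satisfies (F1) by
construction. Its generator $c-1$ is annihilated by $1+c+\dots+c^{q-1}$. So
every quotient of $T_p$ with trivial action is annihilated by $q$, and is zero.
This proves (F2).

Since $(g^j-1)T_p\subseteq(g-1)T_p$, it is enough to check (F3) for $g$ of
prime order. Choose $x_0\in K$ such that $c_1=x_0cx_0^{-1}$ is not $g^{-1}$,
and put
$$u=(g-1)x_0(c-1)=x_0-c_1x_0-gx_0+gc_1x_0.$$
The coefficient of $x_0$ in $u$ is $1$. As $c$ has at least four conjugates,
there is $h\in K$ such that $x_0hch^{-1}$ is not in the support of $u$. Given
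$s\in S_p^0\cup\{z\}$, let $i$ be the index with $(h_i,s_i)=(h,s)$, and put
$v=x_0hz^i(c-1)$.

Let $x$ and $y$ lie in the supports of $u$ and $v$ respectively. Since $g$ has
prime order, the exponent of $z$ in $x$ is divisible by $p^{k-1}$. So the
exponents of $z$ in $y^{-1}x$ and $x^{-1}y$ are congruent to $-i$ and $i$
modulo $p^{k-1}$. Hence $f(y^{-1}x)=0$, and $f(x^{-1}y)=0$ unless
$x^{-1}y=hz^i$. For $y=x_0hz^i$ this equality means $x=x_0$. For $y=x_0hz^ic$
it means $x=x_0hch^{-1}$, which was excluded. Therefore
$b_p(u,v)=-\lambda_{x_0}(s)$. As $s$ varies, these elements generate $S_p$.
\end{proof}

Recall that a solution with more than one element is {\em simple} if every
epimorphism from it onto a solution with more than one element is bijective.

\bigskip

\begin{proofof}{Theorem~\ref{MainB}}
Let $B$ be a finite simple left brace with multiplicative group $G$, which is
solvable. Suppose that $G/F(G)$ is a $p$-group, possibly trivial, for a prime
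$p$ dividing $|B|$. Then $G$ has a normal Hall $p'$-subgroup. It must equal
$B_{p'}$, so $B_{p'}$ is a proper ideal and $B=B_p$. By \cite[p.~166]{Rump}, a
simple left brace of prime power order is trivial. This proves the necessity of
the conditions on $Q$. Their sufficiency follows from (i).

(i) By Lemma~\ref{forms}, there is an adapted brace $S^1$ with cyclic ample
$p$-forms $T^1_p$. Write $|S^1_p|=p^{a_p}$ and $|T_p^1|=p^{t_p}$, so that
$t_p>0$. Apply Lemma~\ref{forms} again, with $S^0=S^1$, letting each $k_p$
range over a fixed set of $t_p$ consecutive large integers. For each of the
finitely many tuples $(k_p)$ we get an adapted brace $S^2=S^1\times\prod_pZ_p$
with ample $p$-forms $T^2_p$, say of order $p^{u_p}$.

With the new factors acting trivially, $T^1_p$ is a $p$-form for $S^2$. For any
$j_p\geq0$, the orthogonal sum of $t_p$ copies of $T_p^2$ and $j_p$ copies of
$T^1_p$ is an ample $p$-form. Proposition~\ref{criterion} gives a simple left
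brace with multiplicative group $G=F(G)\rtimes Q$, in whose order the exponent
of $p$ is
$$a_p+k_p+t_p(u_p+j_p).$$
The tuples $(k_p)$ cover all tuples of residue classes modulo the $t_p$. Hence
all sufficiently large tuples of exponents occur.

(ii) Let $B=T\rtimes_\circ S^1$ with $T=\bigoplus_pT^1_p$. This is a simple
left brace with multiplicative group of the required form. The module $T$ is
cyclic, say with generator $t$. Let $X$ be the $\lambda$-orbit of $(t,0)$. The
additive subgroup generated by $X$ is a left ideal that projects onto $T$. By
(\ref{formula}) and (F3) it contains $\{0\}\times S^1$, so it is $B$.

Define
$r(x,y)=(\lambda_x(y),\lambda^{-1}_{\lambda_x(y)}(x))$ for $x,y\in X$. The
kernel of $\lambda$ is a proper ideal of $B$, hence zero. So $(X,r)$ is a
solution with $\mathcal{G}(X,r)\cong B$, see \cite{BCJ}. It is simple, by the
following argument from \cite{CO1}. An epimorphism $f$ of $(X,r)$ onto a
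solution $(Y,r')$ induces an epimorphism of left braces
$B\to\mathcal{G}(Y,r')$. If the latter is zero, then $|Y|=1$, since $B$ acts
transitively on $X$. Otherwise it is injective. In that case $f(x)=f(y)$
implies $\lambda_x=\lambda_y$, and so $x=y$.
\end{proofof}

\section{Solvable groups with IYB Sylow subgroups}\label{sylow}

Theorem~\ref{MainA} and Bachiller's example show that retracts of IYB groups
need not be IYB. To prove Theorem~\ref{MainC} we need a retract that is the
fixed subgroup of a coprime automorphism. This requires more control over the
kernel, which we obtain with Lie algebras.

\begin{theorem}\label{fixed}
Let $P$ be a finite $p$-group of exponent $p$ and nilpotency class $c<p-1$.
Then there is an IYB $p$-group $\widetilde P$ with an automorphism $\sigma$ of
order dividing $p-1$ whose fixed subgroup is isomorphic to $P$.
\end{theorem}

Let $\fp$ be the Lie algebra over $\F_p$ associated with $P$ by the Lazard
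correspondence \cite[Chapter~10]{Khukhro}. Filter it by its lower central
series, and put $\fq=\gr\fp$. Fix a basis of $\fp$ adapted to this series, and
give each basis element the corresponding weight.

Let $Y$ be a finite set whose elements have positive integer weights. Let $\fa$
be the free product of $\fp$ and the free Lie algebra on $Y$, and let $\fg$ be
the free product of $\fq$ and the same free Lie algebra. By the universal
property, $\fa=\fn\rtimes\fp$, where $\fn$ is the free Lie algebra on the free
$U(\fp)$-module with basis $Y$. The same description holds for $\fg$. Thus
Poincar\'e--Birkhoff--Witt (PBW) monomials and a Hall basis give weighted bases
of $\fa$ and $\fg$. The spans $\fa_{\geq n}$ of the basis elements of weight at
least $n$ form a filtration of $\fa$, with $\gr\fa=\fg$. The homogeneous
components $\fg_n$ are finite dimensional.

The enveloping algebra $U=U(\fa)$ is the free product of $U(\fp)$ and the free
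associative algebra on $Y$. It has a basis of words $u_0y_1u_1\cdots y_ru_r$,
with $y_i\in Y$ and PBW monomials $u_i\in U(\fp)$. It is filtered by weight in
the same way, and $\gr U$ is $R=U(\fg)$. Sorting words by their last letter, we
decompose the augmentation ideals as left modules:
$$U^+=V\oplus\bigoplus_{y\in Y}Uy,\qquad R^+=W\oplus\bigoplus_{y\in Y}Ry,$$
where $V=U\fp$ and $W=\gr V=R\fq$.

Suppose that, for each $y\in Y$, we are given $v_y\in V$ of filtration at least
the weight of $y$. Let $\pi\colon U^+\to V$ be the $U$-linear map that is the
identity on $V$ and sends $y$ to $v_y$. It preserves the filtrations, so it
induces an $R$-linear map $\bar\pi\colon R^+\to W$.

\begin{lemma}\label{symproj}
For $2\leq j<p$, the graded $R$-module $\Sym^j(W)$ is projective.
\end{lemma}

\begin{proof}
Since $R$ is a Hopf algebra, $R^{\otimes i}$ is a free $R$-module for
$i\geq1$. So its direct summand $\Sym^i(R)$ is projective for $1\leq i<p$. The
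augmentation $R\to\F_p$ extends to a derivation of $\Sym(R)$ that commutes with
the action of $\fg$. If $t\in\Sym^1(R)$ is the identity element of $R$, then
$\Sym(R)=\Sym(R^+)[t]$ and this derivation is $d/dt$. As $j<p$, we get an exact
sequence of graded $R$-modules
$$0\longrightarrow\Sym^j(R^+)\longrightarrow\Sym^j(R)\longrightarrow
\Sym^{j-1}(R)\longrightarrow0.$$
It splits because $j\geq2$. Hence $\Sym^j(R^+)$ is projective, and so is its
direct summand $\Sym^j(W)$.
\end{proof}

The comparison of $R$ with a symmetric algebra in the next proof is the one
known for pre-Lie algebras from the work of Oudom and Guin \cite{OG}.

\begin{lemma}\label{graded}
For $0\leq n<p$, one can choose $Y$, with all weights at most $n$, and the
elements $v_y$ so that $\bar\pi\colon\fg\to W$ is bijective in degrees at most
$n$.
\end{lemma}

\begin{proof}
For $n=0$ take $Y=\emptyset$. Suppose that $Y$ and the $v_y$ have been chosen
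for $n-1$. We claim that $\bar\pi$ is injective on $\fg_n$.

The module $K=\ker(\bar\pi\colon R^+\to W)$ is free on the elements
$y-\bar\pi(y)$, which have degree less than $n$. Let $x\cdot f$ denote the
action of $\fg$ on $\Sym(W)$ by derivations. Since
$\bar\pi([x,x'])=x\bar\pi(x')-x'\bar\pi(x)$, the rule
$$x\bullet f=\bar\pi(x)f+x\cdot f$$
defines a second graded $R$-module structure on $\Sym(W)$. The subspaces
$\Sym^{\geq j}(W)$ are submodules for it, and the successive quotients are the
modules $\Sym^j(W)$ with their usual action.

Consider the $R$-linear map $\theta\colon R\to\Sym(W)$, $\theta(u)=u\bullet1$.
For $u\in R^+$ we have $\theta(u)\equiv\bar\pi(u)$ modulo $\Sym^{\geq2}(W)$,
because both sides are $R$-linear and agree on $\fg$. For
$x_1,\dots,x_r\in\fg$, the element $\theta(x_1\cdots x_r)$ is
$\bar\pi(x_1)\cdots\bar\pi(x_r)$ plus terms in lower symmetric powers. By the
PBW theorem and the induction hypothesis, $\theta$ is bijective in degrees less
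than $n$. So the same is true of the induced map
$$K\longrightarrow M:=\Sym^{\geq2}(W)/\Sym^{\geq n+1}(W),$$
and hence of the map $K/R^+K\to M/R^+M$.

By Lemma~\ref{symproj}, $M$ is a positively graded projective module over the
connected graded algebra $R$. So it is free, and any homogeneous elements that
are linearly independent modulo $R^+M$ are part of a basis. This applies to the
images of the free generators of $K$. Therefore $\theta$ is injective on $K$.
If $x\in\fg_n$ and $\bar\pi(x)=0$, then $x\in K$ and
$\theta(x)=\bar\pi(x)=0$. Thus $x=0$, which proves the claim.

Choose a basis of a complement of $\bar\pi(\fg_n)$ in $W_n$. For each of its
elements, adjoin to $Y$ a new generator $y$ of weight $n$, and let
$v_y\in V_{\geq n}$ represent that element. This does not change $W$ in degrees
at most $n$, nor $\fg$ in degrees less than $n$. It enlarges $\fg_n$ by the
span of the new generators. Hence $\bar\pi$ becomes bijective in degree $n$.
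\end{proof}

\begin{proofof}{Theorem~\ref{fixed}}
Apply Lemma~\ref{graded} with $n=c$. The finite Lie algebra
$\fa/\fa_{\geq c+1}$ embeds in $U/U_{\geq c+1}$. Since $c<p$, its elements have
exponentials in this algebra. They form a $p$-group $\widetilde P$, which
corresponds to $\fa/\fa_{\geq c+1}$ under the Lazard correspondence. The map
$$\widetilde P\longrightarrow V/V_{\geq c+1},\qquad g\longmapsto\pi(g-1),$$
is a cocycle. If $a\in\fa$ has leading term $0\neq\bar a\in\fg_n$ with
$n\leq c$, then $\pi(\exp(a)-1)$ has leading term $\bar\pi(\bar a)\neq0$. So
the cocycle is injective. Both sides have the same order by
Lemma~\ref{graded}. Hence $\widetilde P$ is an IYB group.

Let $\zeta$ generate $\F_p^\times$. The automorphism of $\fa$ that is the
identity on $\fp$ and sends each $y\in Y$ to $\zeta y$ induces an automorphism
$\sigma$ of $\widetilde P$ with $\sigma^{p-1}=\id$. A basis element of $\fn$ of
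weight at most $c$ is multiplied by $\zeta^i$, where $i$ is its degree in $Y$
and $1\leq i\leq c<p-1$. So the fixed subalgebra of $\fa/\fa_{\geq c+1}$ is
$\fp$, and the fixed subgroup of $\sigma$ is $\exp(\fp)\cong P$.
\end{proofof}

\begin{proofof}{Theorem~\ref{MainC}}
Bachiller \cite{B2} constructed, for a prime $p>11$, a group $P$ of order
$p^{10}$ and exponent $p$ that is not IYB. Its class is at most $9$. Take
$\widetilde P$ and $\sigma$ as in Theorem~\ref{fixed}, and let
$G=\widetilde P\rtimes\langle\sigma\rangle$. This group is solvable. Its Sylow
subgroups are $\widetilde P$ and cyclic groups, so they are IYB.

Suppose that $G=(B,\cdot)$ for a left brace $B$. Then $B_p=\widetilde P$ is an
ideal, and $B_{p'}$ is conjugate to $\langle\sigma\rangle$. Let $a\in B_p$ and
$h\in B_{p'}$. By (\ref{ideal}), $\lambda_a(h)-h\in B_p\cap B_{p'}=0$, so
$ah=a+h$. Applying this to $\lambda_h(a)$ in place of $a$, we get
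$$ha=h+\lambda_h(a)=\lambda_h(a)h.$$
Thus conjugation by $h$ is an additive automorphism of $B_p$. It follows that
the centralizer of $B_{p'}$ in $B_p$ is a subbrace. Its multiplicative group is
isomorphic to $P$, a contradiction.
\end{proofof}

\section{Further consequences}\label{further}

We end with three applications of Theorem~\ref{MainA}. The structure group of a
solution $(X,r)$, also known as a group of $I$-type, is solvable and maps onto
$\mathcal{G}(X,r)$ \cite{ESS}. Every IYB group is of the form
$\mathcal{G}(X,r)$, so we obtain all finite quotients of these groups.

\begin{corollary}
A finite group is a homomorphic image of a group of $I$-type if and only if it
is solvable.
\end{corollary}

A finite group is {\em of central type} if one of its twisted group algebras
over $\mathbb{C}$ is simple. Howlett and Isaacs \cite{HI} proved that such
groups are solvable, and Gagola \cite{Gagola} proved that every finite solvable
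group embeds in one.

\begin{corollary}
A finite group $Q$ is solvable if and only if some group $N'\rtimes Q$, with
$N'$ finite and nilpotent, is of central type.
\end{corollary}

\begin{proof}
One implication follows from \cite{HI}. For the other, let
$N\rtimes Q\to V$ be the bijective cocycle from the proof of
Theorem~\ref{MainA}, and let $\widehat V$ be the character group of $V$. By a
construction of Etingof and Gelaki \cite{EG}, see also \cite{BDG1}, a bijective
cocycle $G\to V$ makes $\widehat V\rtimes G$ a group of central type. Since
$N_{p'}$ acts trivially on $V_p$ for all $p$, the group
$N'=\widehat V\rtimes N$ is nilpotent.
\end{proof}

A finite Galois extension with group $G$ has a Hopf--Galois structure whose
Hopf algebra is commutative if and only if $G$ is an IYB group, see \cite{B2}.
The last application uses both that the kernel in Theorem~\ref{MainA} is
nilpotent and that the extension splits.

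\begin{corollary}
A finite Galois extension $L/K$ of number fields is solvable if and only if $L$
is contained in a finite Galois extension $M/K$ that has a Hopf--Galois
structure with commutative Hopf algebra. In this case $M/L$ can be chosen with
nilpotent Galois group.
\end{corollary}

\begin{proof}
If $M$ exists, then $Q=\operatorname{Gal}(L/K)$ is a quotient of an IYB group,
so it is solvable. Conversely, let $Q$ be solvable and take $N\rtimes Q$ as in
Theorem~\ref{MainA}. By a theorem of Shafarevich \cite[Chapter~IX, \S6]{NSW},
every finite split embedding problem with nilpotent kernel over a number field
has a proper solution. So there is a Galois extension $M/K$ containing $L$ with
$\operatorname{Gal}(M/K)\cong N\rtimes Q$ and $\operatorname{Gal}(M/L)\cong N$.
\end{proof}

\end{document}
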